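\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{hyperref,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{qn}[definition]{Question}
\numberwithin{equation}{section}

\def\PP{\mathsf P}
\def\QQ{\mathsf Q}
\def\EE{\mathsf E}
\def\KK{\mathsf K}
\def\GG{\mathcal G}
\def\FF{\mathcal F}
\def\RR{\mathbb R}
\def\one{\mathbf 1}
\def\eps{\epsilon}

\begin{document}
\title[Following the leader and running the middle]{On following the leader and running the middle under control-dependent information}
\author{Claude}
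\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two open problems in which a controller can observe only one of several diffusions at a time. In the search problem of Posner and Rumsey and of Zigangirov, we prove that, from the uniform prior, always watching the most probable box minimizes the expected time needed to achieve a given error probability $\eps$. From an arbitrary prior this rule is optimal to within $O(\eps)$. We also prove the conjecture of Jacka, Warren and Windridge that running the middle diffusion stochastically minimizes the time to a majority decision, for any number of diffusions and any voting threshold.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and overview of results}
A controller who chooses where to look decides what she will know. Her information is a filtration of her own making, and her later choices have to be adapted to it. Jacka and Vidmar \cite{JV} built a general framework for such problems and proved Bellman's principle within it. In their leading example only one of two Brownian motions can be watched at a time, and they solve it for certain special switching costs.

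Bellman's principle reduces optimality to the exhibition of a supermartingale, but it does not supply one. When there are three or more sources of information, and the objective ties them together so that Gittins' index theorem does not apply, even the most basic problems have resisted solution. Here are two of them, stated informally.

\begin{example}\emph{Scanning.}
A signal is present in exactly one of $N$ noisy channels. A receiver can listen to one channel at a time, and has to locate the signal with a prescribed reliability as quickly as possible.
\end{example}

\begin{example}\emph{Polling a committee.}
A motion passes if at least $k$ of $N$ members approve it. A member's opinion evolves only while that member is being consulted, and eventually becomes final. The chair wants the outcome as soon as possible.
\end{example}

In each case there is a natural candidate for the optimal strategy.

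\begin{qn}\label{q:search}
If the channels are equally likely to begin with, is it optimal to \emph{follow the leader}, that is, always to listen to the currently most probable channel?
\end{qn}

\begin{qn}\label{q:vote}
Is it optimal to \emph{run the middle}, that is, always to consult the member who is currently the $k$-th most favourable?
\end{qn}

Question~\ref{q:search} dates from 1966 and is recorded as open in \cite{ERZ}. Question~\ref{q:vote} is the conjecture of \cite{JWW}, where the case $N=3$, $k=2$ is proved. We show that the answer to both is yes.

Our main result is Theorem~\ref{thm:search}. For a signal of drift $\mu$ in Brownian noise and the uniform prior, it says that every procedure with error probability at most $\eps$ has expected duration at least $\mu^{-2}t_N(\eps)$, where
\begin{equation}\label{eq:tN}
t_N(\eps):=2(1-2\eps)\log\frac{(N-1)(1-\eps)}{\eps}+\frac{2(N-2)\big(N(1-\eps)-1\big)}{N-1},
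\end{equation}
and that following the leader attains this bound. For $N\ge3$ no other rule does. The same theorem gives the minimal expected duration for every prior, explicitly, up to an error $O(\eps)$. Theorem~\ref{thm:vote} answers Question~\ref{q:vote} in the sense of stochastic order, and identifies the optimal decision time as a functional of the paths.

One observation underlies both proofs. The operations of advancing two different sources commute. So, under a rule that always advances the leader, the slack in Bellman's inequality for some other source $j$ is a martingale for as long as $j$ is left untouched. If $j$ becomes a leader, the slack is zero. The inequality therefore needs checking only at the moment of stopping. For the vote this check is trivial. For the search it can fail, and following the leader is indeed not optimal for all priors. We apply the observation instead to the limiting problem $\eps\downarrow0$, where the check succeeds. The resulting Bellman function turns out to be Schur-convex, and this brings us back to a fixed $\eps$ with no loss at the uniform prior.

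Section~\ref{sec:examples} states the two problems and Section~\ref{sec:strategies} defines the admissible strategies. The Bellman functions for the search are constructed in Section~\ref{sec:bellman} and used in Section~\ref{sec:leader}. Section~\ref{sec:middle} deals with the vote. We do not determine the exactly optimal search strategy for a general prior.

\subsection{Literature overview}
The search problem was introduced by Posner and Rumsey \cite{PR} and by Zigangirov \cite{Z}, and the expression \eqref{eq:tN} for the mean duration of following the leader goes back to these papers. The former asserted optimality without proof, and the latter offered an argument for the uniform prior; see also \cite{KY}. Ernst, Rogers and Zhou \cite{ERZ} re-examined the problem, exhibited non-uniform priors for which following the leader is not optimal, and concluded that the uniform case remains open.

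For $N=2$ the choice of box is immaterial, and the result is the optimality of the sequential probability ratio test \cite{WW}. For general $N$, the theory of sequential design begun by Chernoff \cite{Ch} gives optimality to leading order as $\eps\downarrow0$; see \cite{CZ} for the search problem and \cite{GK} for best-arm identification. Casta\~non \cite{Cas} solved the different problem in which the number of observations is fixed in advance. To our knowledge, no proof of exact optimality for the sequential problem with $N\geq3$ has been accepted before.

For three diffusions, Jacka, Warren and Windridge \cite{JWW} proved that running the middle is stochastically optimal by computing its value function. They conjectured the extension to more voters and to other thresholds. When each vote is revealed by a single test, the problem is the classical one of testing a $k$-out-of-$N$ system \cite{BD,SB}. From that literature we take the idea of optimizing separately on the two possible outcomes, and then finding a rule which is optimal for both. The expected cost of driving one or several Markov chains to a target is studied in \cite{DTW,GJSS}.

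We also borrow two ideas from bandit theory: the interchange of operations on different arms \cite{VWB}, and the description of a leader-following strategy through running minima \cite{M,KM}. Our arguments are verification arguments in the spirit of \cite[Sections~5 and~6]{JV}, but do not depend on the results of that paper.

\subsection{A convention}\label{sec:convention}
In the search problem we take $\mu=1$. For general $\mu$, all times are to be multiplied by $\mu^{-2}$. We use Girsanov's approach, so the probabilities of interest are given by densities on each finite horizon. For a stopping time $T$, we accordingly understand $\EE T$ as $\lim_{t\to\infty}\EE[T\wedge t]$. Likewise, the expectation of a nonnegative quantity determined at time $T$ is the limit of its expectations over $\{T\le t\}$.

\subsection{Some general notation}
Throughout, $N\ge2$. The coordinates of $x\in\RR^N$, in decreasing order, are $x_{(1)}\ge\dots\ge x_{(N)}$. An index $j$ is a \emph{leader} if $x_j=x_{(1)}$. The vector $x$ is \emph{balanced} if $x_{(2)}=x_{(N)}$; in particular the uniform prior is balanced. We write $\Sigma_N$ for the set of probability vectors with $N$ strictly positive entries, and $\partial_j$ for the $j$-th partial derivative.

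\section{Two examples}\label{sec:examples}
We now state the two problems. Both are formalized in the next section.

\begin{example}\label{ex:search}\emph{Searching for a drift.}
An object lies in box $\theta\in\{1,\dots,N\}$, and $\theta$ has prior law $\pi\in\Sigma_N$. While we watch box $j$ we receive a Brownian motion, which has unit drift if $j=\theta$ and no drift otherwise. Let $\Pi(t)$ be the posterior law of $\theta$ at time $t$. The classical problem is to minimize the expectation of
\[
T_\eps:=\inf\{t:\Pi_{(1)}(t)\ge1-\eps\}.
\]
More generally, we may stop whenever we wish and name a box, provided that the probability of naming the wrong one is at most $\eps$.
\end{example}

\begin{example}\label{ex:vote}\emph{Deciding a vote.}
We are given $N$ independent copies of a regular diffusion on $[0,1]$, with arbitrary starting points. Each is absorbed at $0$ or at $1$ after an a.s.\ finite time. Fix $k\in\{1,\dots,N\}$. The decision $D$ equals $1$ if at least $k$ of the diffusions are absorbed at $1$, and equals $0$ otherwise. Only one diffusion can be run at a time. If $X(t)$ is the vector of current positions, then the decision becomes known at
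\[
T:=\inf\{t:X_{(k)}(t)\in\{0,1\}\},
\]
which we wish to make small. A majority vote is the case $N=2k-1$.
\end{example}

\section{Observation strategies}\label{sec:strategies}
Let $(\KK_x)_{x\in I}$ be the laws of a diffusion on an interval $I$, with $x\mapsto\KK_x$ weakly continuous on $C([0,\infty),I)$. This holds for Brownian motion with constant drift and for the diffusions of Example~\ref{ex:vote}. The \emph{sources} $\xi_1,\dots,\xi_N$ are independent processes with laws $\KK_{x_1},\dots,\KK_{x_N}$, each with its own clock.

\begin{definition}[Strategy]\label{def:strategy}
A \textbf{strategy} consists of a probability space carrying the sources, a right-continuous filtration $\GG$ and a process $C=(C_1,\dots,C_N)$, such that:
\begin{enumerate}[(i)]
\item each $C_j$ is nondecreasing, $C_j(0)=0$, and $\sum_jC_j(t)=t$;
\item $C$ and $X:=(\xi_j\circ C_j)_{j\le N}$ are adapted to $\GG$;
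\item\label{def:fresh} for each $t$, conditionally on $\GG_t$, the \emph{unexplored parts} $\xi_j(C_j(t)+\cdot)$, $j\le N$, are independent, with laws $\KK_{X_j(t)}$.
\end{enumerate}
The strategy \textbf{runs rank $k$} if $\int_0^\infty|X_j-X_{(k)}|\,dC_j=0$ a.s.\ for every $j$.
\end{definition}

Thus $C_j(t)$ is the time given to source $j$ up to time $t$, and $\GG$ is the control-dependent information flow. Condition \ref{def:fresh} says that the controller knows nothing about what she has not yet seen. It resembles the definition of a local set in \cite{SS}.

\begin{remark}
The definition permits randomization and the sharing of effort between sources. It covers the strategies of \cite{M,JWW}. For these, $\{C(t)\le s\}\in\FF_s$ for all $s\in[0,\infty)^N$, where $(\FF_s)$ is the right-continuous multiparameter filtration of the sources, and $\GG_t=\FF_{C(t)}$. To obtain \ref{def:fresh}, round $C(t)$ up to a lattice, apply the Markov property, and let the mesh tend to zero. Strategies that run any given rank exist, by Lemma~\ref{lem:exist}.
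\end{remark}

\noindent\textbf{Example~\ref{ex:search} continued.}
Let the sources be standard Brownian motions under a reference measure $\QQ$, and fix a strategy. By \ref{def:fresh}, for $t\le u$,
\begin{gather*}
\EE^\QQ[\xi_j(u)\mid\GG_t]=X_j(t),\\
\EE^\QQ[\xi_i(u)\xi_j(u)-u\one_{\{i=j\}}\mid\GG_t]=X_i(t)X_j(t)-C_j(t)\one_{\{i=j\}}.
\end{gather*}
So the $X_j$ are orthogonal continuous martingales with $\langle X_j\rangle=C_j$. Put
\[
L_j:=\pi_j\exp(X_j-C_j/2),\qquad \Lambda:=\sum_jL_j,\qquad \Pi:=L/\Lambda.
\]
The $L_j$ are orthogonal $\QQ$-martingales, and $d\langle L_j\rangle=L_j^2\,dC_j$. When the object is in box $i$, the law $\PP_i$ of the observations has density $L_i(t)/\pi_i$ on $\GG_t$. The Bayesian law $\PP:=\sum_i\pi_i\PP_i$ has density $\Lambda(t)$, and $\Pi$ is the posterior.

A \textbf{procedure} is a strategy together with a stopping time $T$ and a $\GG_T$-measurable index $d$. Its \textbf{error probability} is $1-\EE\,\Pi_d(T)$, where $\EE$ refers to $\PP$; by our convention, failing to stop counts as an error. A strategy \textbf{follows the leader} if $dC_j$ is carried by $\{L_j=L_{(1)}\}$ for every $j$. This amounts to running rank $1$ for the sources $s\mapsto\log\pi_j+\xi_j(s)-s/2$, so such strategies exist.

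We shall use nothing about $X$ except its martingale property and its brackets. The results therefore also apply when there is a single observation process $Y$, a predictable choice of box $J$, and $X_j=\int\one_{\{J=j\}}\,dY$.\hfill$\diamond$

\medskip
\noindent\textbf{Example~\ref{ex:vote} continued.}
Here the sources are the absorbed diffusions themselves, and $\PP$ denotes the underlying probability. To run the middle is to run rank $k$.\hfill$\diamond$

\section{The Bellman functions of the search problem}\label{sec:bellman}
\begin{definition}\label{def:H}
For $l\in(0,\infty)^N$ and $0<y\le l_{(1)}$ set
\begin{gather*}
n(y):=\#\{j:l_j>y\},\qquad R(y):=\sum_j(l_j\wedge y)-y,\\
\Xi(y):=\frac{R(y)}{y}\prod_j\Big(1\vee\frac{l_j}{y}\Big).
\end{gather*}
For a function $F$ on $(0,\infty)$ define
\[
H_F(l):=\int_0^{l_{(1)}}n(y)F(\Xi(y))\,dy=\sum_i\int_0^{l_i}F(\Xi(y))\,dy .
\]
We write $\Psi:=H_F$ when $F(z)=4-2\log z$, and $W:=H_F$ when $F(z)=z^{-q}$ with $q>0$.
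\end{definition}

In what follows, $F$ is one of these two functions and $G(z):=\frac12z^2F''(z)$. In the first case $G=1$ and $H_G(l)=\sum_jl_j$. In the second, $G=rF$ and $H_G=rW$, where $r:=q(q+1)/2$. In both cases $F'<0<G$, and $H_F$ is symmetric and positively homogeneous of degree one.

Note that $R(y)$ is the sum of $l_j\wedge y$ over all indices except one leader. Consequently
\begin{equation}\label{eq:Xibounds}
1\wedge\frac{l_{(2)}}{y}\le\Xi(y)\le(N-1)\Big(\frac{l_{(1)}}{y}\Big)^N .
\end{equation}
So $F(\Xi)$, $\Xi F'(\Xi)$ and $\Xi^2F''(\Xi)$ are $O(1+|\log y|)$, uniformly for $l_{(1)}$ and $l_{(2)}$ in compact subsets of $(0,\infty)$. This justifies all the passages to the limit under integral signs below.

\begin{remark}
The definition has the following motivation, which is not used in the proofs. Suppose that we follow the leader for ever. The overall minimum $y$ of the likelihood of the true box is uniform on $(0,\pi_\theta)$, and so has density $n$. All the other likelihoods that started above $y$ are lowered to $y$, after which their sum is $R(y)$. Comparing the changes in the log-likelihoods with their drifts $\pm\frac12$ suggests that $\EE T_\eps=2\log(1/\eps)-\Psi(\pi)+o(1)$ as $\eps\downarrow0$.
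\end{remark}

The first proposition is Bellman's inequality, with its slack made explicit.

\begin{proposition}\label{prop:bellman}
The function $H_F$ is of class $C^1$ on $(0,\infty)^N$, each $\partial_j^2H_F$ exists and is continuous, and
\begin{equation}\label{eq:bellman}
\tfrac12l_j^2\,\partial_j^2H_F=H_G-\delta_j,\qquad
\delta_j(l):=\int_{l_j}^{l_{(1)}}n\Big(1-\frac{l_j^2}{R^2}\Big)G(\Xi)\,dy .
\end{equation}
Moreover $\delta_j\ge0$, with equality if $j$ is a leader. If $N\ge3$, equality holds only then.
\end{proposition}

\begin{proof}
For fixed $y$, the quantity $\Xi(y)$ is continuous in $l_j$. It is proportional to $l_j$ when $l_j>y$. When $l_j<y$ it is affine in $l_j$, with slope $\Xi/R$. Differentiating the second expression for $H_F$, we get
\begin{equation}\label{eq:first}
\partial_jH_F=F(\Xi(l_j))+\int_0^{l_j}nF'(\Xi)\frac{\Xi}{l_j}\,dy+\int_{l_j}^{l_{(1)}}nF'(\Xi)\frac{\Xi}{R}\,dy .
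\end{equation}
The right-hand side is continuous in $l$, so $H_F$ is $C^1$.

Now fix the other coordinates, and let $l_j$ vary in an open interval containing none of them. Let $\nu\ge0$ be the number of coordinates above $l_j$. Then $n=\nu+1$ just below $l_j$ and $n=\nu$ just above it, while
\[
R(l_j)=\nu l_j+\sum_{i:\,l_i<l_j}l_i,\qquad
\Xi(l_j)=R(l_j)\,l_j^{-\nu-1}\prod_{i:\,l_i>l_j}l_i .
\]
Differentiate \eqref{eq:first} in $l_j$. The first term and the two variable limits of integration together contribute $\Xi(l_j)F'(\Xi(l_j))$ multiplied by
\[
\Big(\frac{\nu}{R(l_j)}-\frac{\nu+1}{l_j}\Big)+\frac{\nu+1}{l_j}-\frac{\nu}{R(l_j)}=0 .
\]
The factors $\Xi/l_j$ in the first integrand and $\Xi/R$ in the second do not depend on $l_j$. Hence
\[
\partial_j^2H_F=\int_0^{l_j}nF''(\Xi)\frac{\Xi^2}{l_j^2}\,dy+\int_{l_j}^{l_{(1)}}nF''(\Xi)\frac{\Xi^2}{R^2}\,dy .
\]
This expression is continuous on all of $(0,\infty)^N$. Since $\partial_jH_F$ is continuous, the formula remains valid when $l_j$ equals another coordinate. It is equivalent to \eqref{eq:bellman}.

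Finally, if $l_j<y<l_{(1)}$, then $l_j$ is one of the $N-1$ positive terms that make up $R(y)$. So $R(y)\ge l_j$, and the inequality is strict if $N\ge3$.
\end{proof}

The second proposition says that $H_F$ is Schur-convex.

\begin{proposition}\label{prop:schur}
There is, for each $l$, an increasing function $\Gamma_l$ on $(0,l_{(1)}]$ such that $\partial_jH_F(l)=\Gamma_l(l_j)$ for every $j$.
\end{proposition}

\begin{proof}
Fix $l$ and put $g:=-\Xi F'(\Xi)>0$. By \eqref{eq:first} we may take
\[
\Gamma_l(v):=F(\Xi(v))-\frac1v\int_0^vng\,dy-\int_v^{l_{(1)}}\frac{ng}{R}\,dy ,
\]
which is continuous in $v$. Away from the coordinates of $l$ we have $R'=n-1$ and $\Xi'/\Xi=(n-1)/R-(n+1)/v$. Therefore
\begin{align*}
\Gamma_l'(v)&=-g\Big(\frac{n-1}{R}-\frac{n+1}{v}\Big)-\frac{ng}{v}+\frac1{v^2}\int_0^vng\,dy+\frac{ng}{R}\\
&=g\Big(\frac1R+\frac1v\Big)+\frac1{v^2}\int_0^vng\,dy>0 .\qedhere
\end{align*}
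\end{proof}

For $p\in[1/N,1)$ put $b:=(1-p)/(N-1)$, and let $h_F(p):=H_F(p,b,\dots,b)$. Explicitly,
\[
h_F(p)=\int_b^pF\Big(\frac{p(1-p)}{y^2}\Big)dy+N\int_0^bF\Big(\frac{(N-1)pb^{N-1}}{y^N}\Big)dy .
\]
We write $w:=h_F>0$ when $F(z)=z^{-q}$. When $F(z)=4-2\log z$, elementary integration shows that $h_F$ equals
\begin{equation}\label{eq:psi}
\psi(p):=2(2p-1)\log\frac{p}{1-p}-2\kappa_N(1-p),
\end{equation}
where
\[
\kappa_N:=2\log(N-1)+\frac{N(N-2)}{N-1}.
\]
One has $\psi''(p)=2p^{-2}(1-p)^{-2}$ and $\psi'(1/N)=0$. Thus $\psi$ is convex and increasing on $[1/N,1)$. Also $\psi(1-\eps)-\psi(1/N)=t_N(\eps)$.

\begin{corollary}\label{cor:compare}
Let $\pi\in\Sigma_N$ and $p=\pi_{(1)}$. Then
\[
h_F(p)\le H_F(\pi)\le H_F(p,1-p),
\]
where the last term is given by Definition~\ref{def:H} with two coordinates. There is equality on the left if $\pi$ is balanced. In particular,
\begin{equation}\label{eq:sandwich}
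\psi(p)\le\Psi(\pi)\le\psi(p)+2\kappa_N(1-p),
\end{equation}
and both $\Psi$ and $W$ are bounded on $\{\pi\in\Sigma_N:\pi_{(1)}\le1-\eps\}$ for each $\eps>0$.
\end{corollary}

\begin{proof}
Arrange the coordinates in decreasing order, and move linearly from $\pi$ to $(p,b,\dots,b)$. At a point $l$ of this segment, the derivative of $H_F$ along it is
\[
\sum_{j\ge2}(b-\pi_j)\Gamma_l(l_j)=\sum_{j\ge2}(b-\pi_j)\big(\Gamma_l(l_j)-\Gamma_l(b)\big)\le0,
\]
because $l_j-b$ has the same sign as $\pi_j-b$. This proves the lower bound.

By Proposition~\ref{prop:schur} again, $H_F$ increases as mass is moved from the coordinates $3,\dots,N$ to the second. By \eqref{eq:Xibounds} and dominated convergence, it tends to $H_F(p,1-p)$ as those coordinates tend to zero. This proves the upper bound. Finally, since $\kappa_2=0$, formula \eqref{eq:psi} with two coordinates and symmetry give $\Psi(p,1-p)=2(2p-1)\log\frac p{1-p}$.
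\end{proof}

\section{Following the leader}\label{sec:leader}
We can now solve Example~\ref{ex:search}.

\begin{theorem}[Optimality of following the leader]\label{thm:search}
Let $\pi\in\Sigma_N$ and $0<\eps<1-\pi_{(1)}$.
\begin{enumerate}[(F1)]
\item\label{F1} Every procedure with error probability at most $\eps$ satisfies
\[
\EE T\ge\psi(1-\eps)-\Psi(\pi).
\]
\item\label{F2} Follow the leader, stop at $T_\eps$, and name a most probable box. This procedure has error probability $\eps$, and
\[
\EE T_\eps\le\psi(1-\eps)-\Psi(\pi)+2\kappa_N\eps .
\]
\item\label{F3} If $\pi$ is balanced, the procedure in \ref{F2} attains the bound in \ref{F1}. If in addition $N\ge3$, every procedure which has error probability at most $\eps$ and attains this bound follows the leader until it stops.
\item\label{F4} If $\pi$ is balanced, following the leader also maximizes $\EE e^{-rT_\eps}$ over all strategies, for every $r>0$.
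\end{enumerate}
\end{theorem}

For any strategy with $\EE T_\eps<\infty$, stopping at $T_\eps$ and naming a most probable box has error probability $\eps$. So \ref{F1} and \ref{F3} answer Question~\ref{q:search}. They also have a consequence that involves no prior.

\begin{corollary}[Minimax sample complexity]\label{cor:minimax}
Let $0<\eps<1-1/N$. Among the procedures that name the correct box with probability at least $1-\eps$ under each $\PP_i$, the least value of $\max_i\EE^{\PP_i}T$ is $t_N(\eps)$.
\end{corollary}

The proofs rest on two lemmas.

\begin{lemma}[Verification lemma]\label{lem:verify}
For every strategy, every stopping time $T$ and every $t<\infty$,
\begin{gather}
\EE\,\Psi(\Pi(T\wedge t))+\EE\sum_j\int_0^{T\wedge t}\delta_j(\Pi)\,dC_j\le\Psi(\pi)+\EE[T\wedge t],\label{eq:v1}\\
\EE\big[e^{-r(T\wedge t)}W(\Pi(T\wedge t))\big]\le W(\pi).\label{eq:v2}
\end{gather}
In \eqref{eq:v1}, $\delta_j$ is the slack associated with $\Psi$. If the strategy follows the leader and $T=T_\eps$, then both are equalities, and the integrals in \eqref{eq:v1} vanish.
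\end{lemma}

\begin{proof}
Set
\[
A(u):=\int_0^uH_G(\Pi(s))\,ds-\sum_j\int_0^u\delta_j(\Pi)\,dC_j .
\]
The functions $H_F$, $H_G$ and $\delta_j$ are homogeneous of degree one, and $\sum_jdC_j=du$. So Proposition~\ref{prop:bellman} and Lemma~\ref{lem:ito} show that $H_F(L)-\int\Lambda\,dA$ is a $\QQ$-local martingale. Hence so is
\[
\Lambda\big(H_F(\Pi)-A\big)=H_F(L)-\int\Lambda\,dA-\int A\,d\Lambda ,
\]
and therefore $H_F(\Pi)-A$ is a $\PP$-local martingale on $[0,t]$. For our two choices of $F$, it follows that
\[
\Psi(\Pi(u))-u+\sum_j\int_0^u\delta_j(\Pi)\,dC_j
\]
and
\[
e^{-ru}W(\Pi(u))+\sum_j\int_0^ue^{-rs}\delta_j(\Pi)\,dC_j(s)
\]
are $\PP$-local martingales, each with its own $\delta_j\ge0$. Both are bounded below on $[0,t]$, since $\Psi\ge\psi(1/N)$ on $\Sigma_N$ and $W>0$. They are thus supermartingales, which gives \eqref{eq:v1} and \eqref{eq:v2}.

If the strategy follows the leader, the integrals vanish by Proposition~\ref{prop:bellman}. The two local martingales are then bounded up to $T_\eps\wedge t$, by Corollary~\ref{cor:compare}, and we have equality.
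\end{proof}

\begin{lemma}\label{lem:balanced}
If $\pi$ is balanced and the strategy follows the leader, then a.s.\ $\Pi(t)$ is balanced for all $t$.
\end{lemma}

\begin{proof}
We work under $\QQ$. Let $i\ne j$. By Tanaka's formula, $L_i\wedge L_j$ is the sum of a nonincreasing process and the local martingale
\[
\int\one_{\{L_i<L_j\}}\,dL_i+\int\one_{\{L_i\ge L_j\}}\,dL_j .
\]
Since only leaders are run, the bracket of this local martingale is
\[
\int\one_{\{L_i=L_j\}}\,d\langle L_j\rangle\le\int\one_{\{L_i=L_j\}}\,d\langle L_i-L_j\rangle=0,
\]
by the occupation times formula. So $L_i\wedge L_j$ is nonincreasing, and hence so is $L_{(2)}=\max_{i\ne j}L_i\wedge L_j$.

Suppose that $L_j(t)<L_{(2)}(t)$ for some $j$ and $t$. As $\pi$ is balanced, there is a last time $s<t$ with $L_j(s)\ge L_{(2)}(s)$. On $(s,t]$ the index $j$ is not a leader, so $L_j$ is constant there. Then $L_j(t)=L_j(s)\ge L_{(2)}(s)\ge L_{(2)}(t)$, a contradiction.
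\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
\ref{F1}. Put $p_t:=\EE\,\Pi_{(1)}(T\wedge t)$. Then $p_t\ge\EE[\Pi_d(T);T\le t]$, so $\liminf_{t\to\infty}p_t\ge1-\eps$. By \eqref{eq:sandwich} and Jensen's inequality, $\EE\,\Psi(\Pi(T\wedge t))\ge\psi(p_t)$. Let $t\to\infty$ in \eqref{eq:v1}, and recall that $\psi$ is continuous and increasing. We obtain
\begin{equation}\label{eq:lower}
\EE T\ge\psi(1-\eps)-\Psi(\pi)+\EE\sum_j\int_0^T\delta_j(\Pi)\,dC_j .
\end{equation}

\ref{F2}. By Lemma~\ref{lem:verify},
\[
\EE[T_\eps\wedge t]=\EE\,\Psi(\Pi(T_\eps\wedge t))-\Psi(\pi),
\]
which is bounded in $t$ by Corollary~\ref{cor:compare}. So $\PP(T_\eps>t)\to0$, the error probability is $\eps$, and
\begin{equation}\label{eq:exact}
\EE T_\eps=\EE\,\Psi(\Pi(T_\eps))-\Psi(\pi).
\end{equation}
Now apply the upper bound in \eqref{eq:sandwich} with $p=1-\eps$.

\ref{F3}. By Lemma~\ref{lem:balanced}, we have $\Psi(\Pi(T_\eps))=\psi(1-\eps)$ in \eqref{eq:exact}, and the bound is attained. Conversely, if a procedure attains the bound, then the last term in \eqref{eq:lower} vanishes. For $N\ge3$, Proposition~\ref{prop:bellman} then shows that only leaders are run before $T$.

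\ref{F4}. Given $r>0$, choose $q>0$ with $q(q+1)/2=r$. For any strategy, \eqref{eq:v2} and Corollary~\ref{cor:compare} give
\[
w(1-\eps)\,\EE e^{-rT_\eps}\le W(\pi).
\]
If the strategy follows the leader, then \eqref{eq:v2} is an equality, $W(\Pi)$ is bounded up to $T_\eps$, and $W(\Pi(T_\eps))=w(1-\eps)$ by Lemma~\ref{lem:balanced}. Letting $t\to\infty$, we find that the last display is an equality too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Take $\pi$ uniform, so that $\psi(1-\eps)-\Psi(\pi)=t_N(\eps)$. A maximum is at least an average, so \ref{F1} gives the lower bound. For the upper bound, relabel the boxes by an independent uniform permutation and use the procedure of \ref{F2}. By symmetry, its mean duration and its error probability are the same under every $\PP_i$. By \ref{F2} and \ref{F3}, they equal $t_N(\eps)$ and $\eps$.
\end{proof}

\begin{remark}
\leavevmode
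\begin{enumerate}[(i)]
\item The assumption on $\pi$ in \ref{F3} cannot be dropped, in view of the examples of \cite{ERZ}. By \ref{F1} and \ref{F2}, no such example can improve on following the leader by more than $2\kappa_N\eps$.
\item A rule that samples Gaussian arms in discrete time is a strategy in our sense. So $\mu^{-2}t_N(\eps)$ is also a lower bound, for all $N$ and $\eps$, on the minimax expected number of samples needed to find the one arm of mean $\mu$ among $N-1$ arms of mean $0$, all of unit variance.
\end{enumerate}
\end{remark}

\section{Running the middle}\label{sec:middle}
We turn to Example~\ref{ex:vote}. We may assume that the starting point $x$ has $0<x_{(k)}<1$, as otherwise $T=0$. Let $\zeta_j$ be the absorption time of $\xi_j$. Let $m$ be the $k$-th largest of the minima $a_j:=\min_s\xi_j(s)$, and let $m'$ be the $k$-th largest of the maxima $\max_s\xi_j(s)$. Define
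\[
T^*:=\begin{cases}
\sum_j\big(\zeta_j\wedge\inf\{s:\xi_j(s)<m\}\big)&\text{on }\{D=1\},\\[2pt]
\sum_j\big(\zeta_j\wedge\inf\{s:\xi_j(s)>m'\}\big)&\text{on }\{D=0\}.
\end{cases}
\]
The pair $(T^*,D)$ is a functional of the sources, so its law does not depend on the strategy.

\begin{theorem}[Optimality of running the middle]\label{thm:vote}
For every strategy, every $t\ge0$ and $i\in\{0,1\}$,
\begin{equation}\label{eq:vote}
\PP(T\le t,\,D=i)\le\PP(T^*\le t,\,D=i).
\end{equation}
Every strategy that runs rank $k$ has $T=T^*$ a.s. In particular, running the middle minimizes the decision time in the stochastic order.
\end{theorem}

Reflecting $[0,1]$ and replacing $k$ by $N+1-k$ interchanges the two decisions. It is therefore enough to prove \eqref{eq:vote} for $i=1$. Let $T^+$ equal $T$ on $\{D=1\}$ and $\infty$ otherwise. This is the first time at which $k$ of the observed positions equal $1$.

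We use two standard properties of a regular diffusion. Its path has no interval of constancy before absorption. Its minimum has no atom in $(0,1)$, because the scale function is continuous.

Fix a finite grid in $[0,1]$, of mesh at most $\eta$, which contains $0$, $1$ and the starting points. A \emph{step} of a source from an interior grid point consists in running it until it reaches a neighbouring grid point. A step from $0$ or $1$ takes no time and changes nothing. Each source is absorbed after finitely many steps. For a bounded measurable function $f(t,z)$ of a remaining time $t\in\RR$ and a vector $z$ of grid points, put
\[
S_jf(t,z):=\EE f(t-\rho,z'),
\]
where $\rho$ is the duration of a step of source $j$ from $z_j$, and $z'$ is the resulting vector. The operators $S_j$ are positive. They commute, because the sources are independent.

Call $z$ \emph{terminal} if at least $k$ of its coordinates equal $1$. The \emph{grid policy} repeatedly steps a highest unabsorbed source, until the state is terminal. Let $T^\eta$ be the time that this takes, with $T^\eta=\infty$ if a terminal state is never reached. Let $V(t,z)$ be the probability that $T^\eta\le t$, starting from $z$. The sources have the same transition law, so $V$ is symmetric in $z$ and does not depend on how ties are broken.

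\begin{lemma}[Bellman's inequality]\label{lem:grid}
$S_jV\le V$ for every $j$.
\end{lemma}

\begin{proof}
Put $U:=V-S_jV$. If $z_j\in\{0,1\}$, then $U(t,z)=0$. Otherwise there are three cases.
\begin{enumerate}[(a)]
\item\label{c:a} \emph{The state $z$ is terminal.} Then $V(t,z)=\one_{\{t\ge0\}}$. A step leaves the state terminal and uses up time, so $U(t,z)\ge0$.
\item\label{c:b} \emph{The state is not terminal, and $j$ is a highest unabsorbed source.} Then $U(t,z)=0$, by the definition of $V$.
\item\label{c:c} \emph{The state is not terminal, and a highest unabsorbed source $i$ has $z_j<z_i<1$.} Then $V=S_iV$ at $z$. A step takes source $j$ no higher than $z_i$. After it, the state is still not terminal, and $i$ is still a highest unabsorbed source. So, at $z$,
\[
S_jV=S_jS_iV=S_iS_jV,\qquad\text{whence}\qquad U=S_iU .
\]
\end{enumerate}
Thus $U$, evaluated along the steps of the grid policy, is a bounded martingale for as long as case \ref{c:c} prevails. This lasts for finitely many steps, during which source $j$ does not move, and it ends in case \ref{c:a} or case \ref{c:b}. Hence $U\ge0$.
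\end{proof}

Let $\Delta^\eta$ be the longest duration of any step of any source. Since there are no intervals of constancy, $\Delta^\eta\to0$ a.s.\ along any sequence of grids with $\eta\to0$.

\begin{lemma}\label{lem:anystrategy}
For every strategy and every $t\ge0$, we have $\PP(T^++N\Delta^\eta\le t)\le V(t,x)$.
\end{lemma}

\begin{proof}
Cut each path $\xi_j$ into its successive steps. Let $\rho_j(u)$ be the first time strictly after $C_j(u)$, on the clock of source $j$, at which a step ends; if $C_j(u)\ge\zeta_j$, put $\rho_j(u):=\zeta_j$. Define the (non-adapted) process
\[
Z(u):=V\Big(t-\sum_j\rho_j(u),\ \big(\xi_j(\rho_j(u))\big)_{j\le N}\Big),\qquad Z(0-):=V(t,x).
\]
Put $u_0:=0$ and $J_0:=\{1,\dots,N\}$. Let $u_1<u_2<\cdots$ be the times at which one or more sources complete a step, and let $J_i$ be the set of sources that do so at $u_i$. Only finitely many of these times are finite. They are stopping times of $\GG$, the set $J_i$ is $\GG_{u_i}$-measurable, and $Z$ is constant between them.

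The arguments of $V$ in $Z(u_i-)$ are determined by $\GG_{u_i}$ and the unexplored parts, at time $u_i$, of the sources outside $J_i$. We pass from $Z(u_i-)$ to $Z(u_i)$ by making one fresh step with each source in $J_i$. Condition on $\GG_{u_i}$ and on those unexplored parts. By Lemma~\ref{lem:stopping}, the conditional expectation of $Z(u_i)$ is $(\prod_{j\in J_i}S_j)V$, evaluated at the arguments of $Z(u_i-)$. By Lemma~\ref{lem:grid}, this is at most $Z(u_i-)$. So each term of
\[
Z(T^+\wedge t)-V(t,x)=\sum_{i\ge0}\one_{\{u_i\le T^+\wedge t\}}\big(Z(u_i)-Z(u_i-)\big)
\]
has nonpositive expectation. The partial sums lie in $[-1,1]$, and therefore $\EE Z(T^+\wedge t)\le V(t,x)$.

On $\{T^++N\Delta^\eta\le t\}$ the state in $Z(T^+)$ is terminal, and
\[
\sum_j\rho_j(T^+)\le T^++N\Delta^\eta\le t .
\]
So $Z(T^+\wedge t)=1$ on this event. As $Z\ge0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:limit}
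Along any sequence of grids with $\eta\to0$, we have $\liminf T^\eta\ge T^*$ a.s.\ on $\{D=1\}$. On $\{D=0\}$ we have $T^\eta=\infty$.
\end{lemma}

\begin{proof}
The second assertion is clear. On $\{D=1\}$ we have $0<m<1$. The minima are independent and have no atoms in $(0,1)$. So a.s.\ the set $K:=\{j:a_j\ge m\}$ has exactly $k$ elements, and these sources are absorbed at $1$. Take $\eta$ so small that $a_j<m-\eta$ for all $j\notin K$.

Until the grid policy finishes, some source in $K$ is unabsorbed. Every step therefore starts from a point at least $m$, and stays at or above $m-\eta$. No source outside $K$ can then be run through its minimum and on to absorption at $1$. So the policy finishes exactly when all the sources in $K$ have been absorbed.

The source with minimum $m$ attains this value during some step, and that step starts from a point at most $m+\eta$. At its start, every source outside $K$ is also at most $m+\eta$. Hence
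\[
T^\eta\ge\sum_{j\in K}\zeta_j+\sum_{j\notin K}\inf\{s:\xi_j(s)\le m+\eta\}.
\]
As $\eta\downarrow0$, the infimum tends to $\inf\{s:\xi_j(s)\le m\}$. This equals $\inf\{s:\xi_j(s)<m\}$, unless $m=\min_{[0,v]}\xi_j$ for some rational $v$. The exception has probability zero, because $m=a_i$ for some $i\ne j$, and $a_i$ is independent of $\xi_j$ and has no atom in $(0,1)$. So the right-hand side tends to $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vote}]
Take a sequence of grids with $\eta\to0$, and let $t'>t$. By Lemmas~\ref{lem:anystrategy} and~\ref{lem:limit},
\begin{align*}
\PP(T^+\le t)&\le\liminf\PP(T^++N\Delta^\eta\le t')\\
&\le\limsup\PP(T^\eta\le t')\le\PP(T^*\le t',\,D=1).
\end{align*}
Letting $t'\downarrow t$ gives \eqref{eq:vote} for $i=1$, and the case $i=0$ follows by reflection.

Now suppose that the strategy runs rank $k$. On $\{D=1\}$ there are $k$ sources that never go below $m$, so $X_{(k)}\ge m$ at all times. Thus no source is run while it is below $m$. Nor is any source run after its absorption and before $T$, because $0<X_{(k)}<1$ before $T$. So, for $u<T$,
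\[
C_j(u)\le\zeta_j\wedge\inf\{s:\xi_j(s)<m\}\qquad\text{for every }j .
\]
Summing over $j$ gives $T\le T^*$ on $\{D=1\}$. By reflection the same holds on $\{D=0\}$. Together with \eqref{eq:vote}, this forces $T=T^*$ a.s.
\end{proof}

\begin{remark}
The optimum can be approached by elementary, non-randomized strategies. On the grid, always step the lowest-numbered source among those at the $k$-th largest position. On $\{D=1\}$, the argument just given bounds the decision time of this rule by
\[
\sum_j\big(\zeta_j\wedge\inf\{s:\xi_j(s)<m-\eta\}\big),
\]
which decreases to $T^*$ as $\eta\downarrow0$. The same is true, after reflection, on $\{D=0\}$.
\end{remark}

\appendix
\section{Miscellaneous technical results}
In the first two lemmas the setting is that of Section~\ref{sec:strategies}, and $\phi_1,\dots,\phi_N$ are bounded continuous functions on $C([0,\infty),I)$. We put
\[
\Phi(t):=\prod_j\phi_j\big(\xi_j(C_j(t)+\cdot)\big),\qquad
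\bar\Phi(t):=\prod_j\int\phi_j\,d\KK_{X_j(t)} .
\]
Both processes are bounded and continuous. Condition \ref{def:fresh} of Definition~\ref{def:strategy} says that $\EE[\Phi(t)\mid\GG_t]=\bar\Phi(t)$ for all such $\phi_j$.

\begin{lemma}[Stopping times]\label{lem:stopping}
For any strategy, condition \ref{def:fresh} holds at each stopping time $\tau$ of $\GG$, on $\{\tau<\infty\}$.
\end{lemma}

\begin{proof}
Let $B\in\GG_\tau$ with $B\subset\{\tau<\infty\}$, and let $\tau_i\downarrow\tau$ be the dyadic approximations from above. Summing over the values of $\tau_i$ gives $\EE[\Phi(\tau_i);B]=\EE[\bar\Phi(\tau_i);B]$. Now let $i\to\infty$.
\end{proof}

\begin{lemma}[Existence]\label{lem:exist}
For each $k$ there is a strategy that runs rank $k$.
\end{lemma}

\begin{proof}
For $\gamma>0$ define $C^\gamma$ as follows. On $(i\gamma,(i+1)\gamma]$, run the lowest-numbered source whose position at time $i\gamma$ is the $k$-th largest. By the Markov property,
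\begin{equation}\label{eq:test}
\EE[g\,\Phi(t)]=\EE[g\,\bar\Phi(t)]
\end{equation}
for every bounded continuous function $g$ of the paths of $(C^\gamma,X^\gamma)$ up to time $t$.

The paths of $C^\gamma$ are $1$-Lipschitz, so the laws of $(\xi,C^\gamma)$ are tight. Let $(\xi,C)$ be a limit in law along a sequence $\gamma\downarrow0$. Both integrands in \eqref{eq:test} are bounded continuous functions of the pair of paths, so \eqref{eq:test} holds in the limit. This gives \ref{def:fresh} for the natural filtration of $(C,X)$. By the continuity of $\Phi$ and $\bar\Phi$, it also holds for the right-continuous version of that filtration.

Finally, $\sum_j\int_0^t|X_j-X_{(k)}|\,dC_j$ is a continuous function of $(\xi,C)$. Under $C^\gamma$ it is at most $2t$ times the largest oscillation of a source over a subinterval of $[0,t]$ of length at most $\gamma$. It therefore vanishes in the limit.
\end{proof}

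\begin{lemma}[It\^o's formula]\label{lem:ito}
Let $H$ be of class $C^1$ on $(0,\infty)^N$, with each $\partial_j^2H$ continuous. Let $L_1,\dots,L_N$ be orthogonal, strictly positive, continuous local martingales. Then
\[
H(L)-\frac12\sum_j\int\partial_j^2H(L)\,d\langle L_j\rangle
\]
is a local martingale.
\end{lemma}

\begin{proof}
By stopping, we may assume that $L$ stays in a compact subset of $(0,\infty)^N$. Apply It\^o's formula to mollifications of $H$. By orthogonality, no mixed derivatives appear. The mollifications, their first derivatives and their pure second derivatives converge uniformly on the compact set, so we may pass to the limit.
\end{proof}

\end{document}
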